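# Relaxation time of path-integral quantum annealing with a relativistic kinetic energy

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive rigorous bounds on the relaxation time of Path-Integral Monte Carlo for a particle with kinetic energy $\Gamma|p|^\alpha$, $0<\alpha<2$, in a $d$-dimensional periodic box. For every continuous potential, bisection moves equilibrate the path in a time polynomial in $1/\Gamma$, uniformly in the temperature and in the number of Trotter slices. The worst-case exponent is exactly $2+2d/\alpha$. For the relativistic choice $\alpha=1$ and a smooth symmetric double-well in $d\le3$, the low-temperature relaxation time equals the inverse square of the tunneling gap, within constant factors. In one dimension it is of order $\Gamma^{-8/3}$. The standard kinetic energy needs an exponentially long time on the same potential. Relativistic annealing is shown to reach a power-law residual energy on every smooth landscape.

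## I. Introduction

Quantum annealing (QA) searches for the minimum of a potential by adding a fictitious kinetic energy and slowly removing it [1]. Large problems are usually treated by Path-Integral Monte Carlo (PIMC) [2]. The cost is then set by the relaxation of a Markov chain on paths, which the spectrum of the Hamiltonian alone does not determine.

Stella, Santoro and Tosatti [3] examined this chain on a one-dimensional double-well. They found that bisection sampling misses the tunneling events when the kinetic energy is $\Gamma p^2$, and that replacing it by $\Gamma|p|$ helps considerably. Their evidence was numerical, and they left open whether the benefit survives on other landscapes and in higher dimension.

Several parts of the question have been studied since. Further annealing simulations on multi-well potentials appear in Ref. [4], and a PIMC algorithm for $|p|^\alpha$ in Ref. [5]. Enhanced tunneling for $\alpha<2$ was seen numerically in Ref. [6], while Kwaśnicki [7] had proved a shape-independent gap bound for the fractional Laplacian on bounded domains. For conventional kinetic terms, simulations and instanton calculations indicate a PIMC tunneling time proportional to $\Delta^{-2}$, where $\Delta$ is the quantum gap [8]. This law is not universal, since topological obstructions can slow PIMC much further [9].

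Polynomial mixing has been proved for particular spin Hamiltonians [10,11]. For a particle in a non-convex potential, Ye and Zhou [12] proved convergence of path-integral molecular dynamics uniformly in the number of slices, but at a rate exponentially small at low temperature. We know of no earlier bound on the PIMC relaxation time for the kinetic energy proposed in Ref. [3].

Here we show that a long-jump kinetic energy removes the exponential slowing down on every landscape, and we determine the power law which replaces it. Section II defines the dynamics and states the general bound, which is proved in Sec. III. Section IV shows that the bound is attained on double-wells, compares it with the standard kinetic energy, and applies it to annealing. Section V discusses the results and their limits. Two Appendices contain auxiliary estimates.

## II. Path-Integral Monte Carlo with long jumps

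### A. The bisection dynamics

We work on the unit torus $\mathbb T^d$, with

$$H=\Gamma|p|^\alpha+V(x),\qquad 0<\Gamma\le1 .$$

The potential is continuous, with $0=\min V\le V\le1$. This only fixes the units of length and energy. The ground-state energy is $E_0$, the gap is $\Delta$, and $K_t(x-y)$ is the kernel of $e^{-t\Gamma|p|^\alpha}$.

A path at inverse temperature $\beta$ consists of $P=Nm$ beads, with $N\ge4$ and time step $\delta=\beta/P$. Its distribution is

$$\pi(x)\propto\prod_{i\in\mathbb Z_P}K_\delta(x_{i+1}-x_i)\,e^{-\delta V(x_i)} .$$

One move picks a bead $i$ at random and redraws the *window* $x_{i-m+1},\dots,x_{i+m-1}$ from the free bridge between $x_{i-m}$ and $x_{i+m}$. It is accepted with the Metropolis probability for the potential action $\delta\sum V$. For $m=2^{l-1}$ this is the $l$-level bisection move [3,13], with one final acceptance test. We assume $w\equiv m\delta\le1$.

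Let $\gamma$ be the spectral gap of one move. The relaxation time, in sweeps of $N$ moves, is

$$t_{\rm rel}=\frac1{N\gamma}=\sup_f\frac{\operatorname{Var}_\pi f}{m^{-1}\sum_i\mathcal E_i(f)},\tag{1}$$

where $\mathcal E_i$ is the Dirichlet form of the move on window $i$.

Let $\mathcal V_i(f)$ be the mean conditional variance of $f$ given the beads outside that window. The potential action of a window lies in $[0,2]$, so the Metropolis kernel is at least $e^{-2}$ times the heat-bath kernel. Also, any reversible move confined to the window has Dirichlet form at most $2\mathcal V_i$. Hence

$$e^{-2}\,\mathcal V_i(f)\le\mathcal E_i(f)\le2\,\mathcal V_i(f).\tag{2}$$

### B. A bound for arbitrary landscapes

Choose any energy $E$ with $\max(\Gamma,E_0)\le E\le1$, and define

$$\ell=(\Gamma/E)^{1/\alpha},\qquad \Delta_*=\Gamma\ell^d,\qquad W=\ell^{-d}\,|\{V\le2E\}| ,$$

$$n_0=\lceil1/(wE)\rceil,\qquad S=\sum_{n=1}^{n_0}(n_0/n)^{d/\alpha}.$$

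Here $\ell$ is the width of a wave packet of energy $E$, and $\Delta_*$ is the amplitude of a direct jump between two such packets. The number $W\le\ell^{-d}$ counts the packets that fit in the low-energy region.

**Theorem 1.** *Let $0<\alpha<2$. There are constants $c,C>0$, depending only on $d$ and $\alpha$, such that $\Delta\ge c\Delta_*$ and*

$$t_{\rm rel}\le\frac{C}{(w\Delta_*)^2}\left[\ln(2+W)+S\left(\frac1N+w\Delta_*\sqrt W\right)\right].\tag{3}$$

The gap bound adapts the argument of Ref. [7]. The main statement is Eq. (3). Neither the widths of the barriers nor the positions of the minima enter it.

Two cases deserve mention, both with $w=1$. First, $E=1$ is always allowed and gives $S=1$. Thus, for every $V$, $\beta$ and $m$,

$$t_{\rm rel}\le C\,\Gamma^{-2-2d/\alpha}\ln(2/\Gamma).\tag{4}$$

Second, call $V$ *smooth* if $V(x)\le\kappa|x-x_*|^2$ for some global minimum $x_*$, as holds for every $C^2$ potential. A trial function of width $r$ gives $E_0\le C(\Gamma r^{-\alpha}+\kappa r^2)$. We may therefore take

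$$E=\min\{1,C_\kappa\Gamma^{2/(\alpha+2)}\},\qquad\Delta_*\asymp\Gamma^{1+d/(\alpha+2)},\tag{5}$$

where $\asymp$ means equality within constant factors. For $d=\alpha=1$, Eq. (3) then gives $t_{\rm rel}\le C\Gamma^{-8/3}\ln(2/\Gamma)$ whenever $\beta\ge\Gamma^{-2/3}$. This includes asymmetric wells at an avoided level crossing, the difficult case of Ref. [3].

## III. Spectral analysis of the path dynamics

### A. The skeleton of the path

Put $T_\delta=e^{-\delta V/2}K_\delta e^{-\delta V/2}$ and $M=T_\delta^m$. The *skeleton* beads $y_k=x_{km}$ form a ring of $N$ sites with weight $\prod_kM(y_k,y_{k+1})$.

Let $\lambda$ and $\lambda e^{-w\Delta_\delta}$ be the two largest eigenvalues of $M$, and let $\psi>0$ be its normalized top eigenfunction. Segal's inequality $\|e^{-(A+B)}\|\le\|e^{-A}e^{-B}\|$ [14] gives $e^{-wE_0}\le\lambda\le1$. Pointwise, $e^{-w}K_w\le M\le K_w$.

On $\mathbb R^d$, the kernel of $e^{-s|p|^\alpha}$ is comparable to $\min\{s^{-d/\alpha},s|x|^{-d-\alpha}\}$ [15]. Summing over periodic images, for $\Gamma t\le2$,

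$$c\,\Gamma t\le K_t(x)\le C\min\{(\Gamma t)^{-d/\alpha},\ \Gamma t\,|x|^{-d-\alpha}\}.\tag{6}$$

For $n\le n_0$ we have $nwE\le2$ and $\ell^\alpha n/n_0\le\Gamma nw\le2$. Hence

$$\lambda^{-n}M^n(x,y)\le A^2b_n,\qquad A^2=C\ell^{-d},\qquad b_n=\max\{1,(n_0/n)^{d/\alpha}\}.$$

This extends to $n>n_0$. Indeed, $M$ is positive semidefinite, so $\lambda^{-n}M^n(x,x)$ decreases with $n$, and $M^n(x,y)^2\le M^n(x,x)M^n(y,y)$. Letting $n\to\infty$ gives $\psi\le A$.

Now define

$$d\mu=\psi^2dx,\qquad Q(x,y)=\frac{M(x,y)}{\lambda\psi(x)\psi(y)},\qquad u=\frac A\psi\ge1 .$$

Then $Q$ is a symmetric Markov kernel with respect to $\mu$. With $g=c\,w\Delta_*$, the preceding estimates read

$$Q(x,y)\ge g\,u(x)u(y),\qquad Q^n(x,y)\le b_n\,u(x)u(y).\tag{7}$$

Since $Q\ge g$, its second eigenvalue is at most $1-g$, so $\Delta_\delta\ge c\Delta_*$. As $m\to\infty$ at fixed $w$, the Feynman–Kac formula and dominated convergence give $M\to e^{-wH}$ in Hilbert–Schmidt norm. Thus $\Delta_\delta\to\Delta$, which proves the gap bound.

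We also need to estimate $U\equiv\int u\,d\mu=A\int\psi$. The function $\tilde\psi=e^{-\delta V/2}\psi$ obeys $K_\delta\tilde\psi=\lambda^{1/m}e^{\delta V}\tilde\psi$. Integrating over the torus,

$$\int(e^{\delta V}-1)\tilde\psi\le(e^{\delta E}-1)\int\tilde\psi .$$

At least half of $\int\tilde\psi$ therefore comes from $\{V\le2E\}$. By Cauchy–Schwarz,

$$\int\psi\le C\,|\{V\le2E\}|^{1/2},\qquad 1\le U\le C\sqrt W .\tag{8}$$

### B. Relaxation of a ring

The skeleton has distribution $\pi_N=Z^{-1}\prod_kQ(y_k,y_{k+1})\,d\mu(y_k)$. For a function $F$ on the ring, let $D_kF$ be $F$ minus its conditional average over $y_k$. Norms are those of $L^2(\pi_N)$.

**Proposition.** *Assume Eq. (7), with $u\ge1$ and $b_n$ nonincreasing and equal to 1 for $n\ge n_0$. Put $S=\sum_{n=1}^{n_0}b_n$. Then $\operatorname{Var}F\le t_{\rm ring}\sum_k\|D_kF\|^2$, where, for a numerical constant $C$,*

$$t_{\rm ring}=Cg^{-2}\left[\ln(2+U)+S\left(N^{-1}+gU\right)\right].$$

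That a one-dimensional chain has some length-independent gap is classical [16]. The point here is the power $g^{-2}$. We use canonical paths [17], as did Ref. [10]: a new piece of path is written over the old one, creating two kinks. Counting every possible position of the first kink separately would lose a factor of the correlation length. We avoid this loss by choosing the new piece so that the sum over these positions telescopes.

*Proof.* Integrating the first inequality in Eq. (7) gives $gUu\le1$. Consequently

$$gU\le1,\qquad\int u^2d\mu\le1/g .\tag{9}$$

Appendix A supplies an integer $\xi$ such that

$$\frac1{gU}\le\xi\le n_0+\frac{C\ln(2+U)}{gU},\qquad|Q^n-1|\le\frac1{24}\quad(n\ge\xi).\tag{10}$$

Set $L=8\xi$ if $N\ge8\xi+2$, and $L=N$ otherwise. Appendix A also proves

$$\operatorname{Var}F\le\frac2L\sum_{j\in\mathbb Z_N}\mathcal B_j(F),\tag{11}$$

where $\mathcal B_j$ is the mean conditional variance in the block of sites $j+1,\dots,j+L$.

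*The new piece.* Let

$$\theta=\min\Big\{1,\frac1{2LgU}\Big\},\qquad q(x,y)=\frac{\theta g\,u(x)}{Q(x,y)}\le1 .$$

Draw $Y_1,\dots,Y_L$ from the stationary $Q$-chain, reweighted by $\prod_{i<L}[1-q(Y_i,Y_{i+1})]$. Each $q$ has mean $\theta gU$ before reweighting, so the normalizing constant is at least $1-L\theta gU\ge1/2$. The density of $Y_1,\dots,Y_n$ with respect to $\mu^{\otimes n}$ is therefore at most

$$2\prod_{i=1}^{n-1}Q(Y_i,Y_{i+1})\,[1-q(Y_i,Y_{i+1})].\tag{12}$$

*Writing it in.* Draw a ring $X$ from $\pi_N$, independently of $Y$. Let $z^{j,n}$ be $X$ with sites $j+1,\dots,j+n$ replaced by $Y_1,\dots,Y_n$. Since $z^{j,L}$ does not depend on the values of $X$ inside the block,

$$\mathcal B_j(F)\le\big\langle[F(X)-F(z^{j,L})]^2\big\rangle .$$

In step $n$ only site $j+n$ changes, so the change of $F$ equals that of $D_{j+n}F$. With $G_k=|D_kF|+|D_{k+1}F|$, it follows that

$$|F(X)-F(z^{j,L})|\le\sum_{n=0}^LG_{j+n}(z^{j,n}).$$

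Let $R_{j,n}$ be the density of the law of $z^{j,n}$ relative to $\pi_N$. Put $b_0=b_1$ and $B=\sum_{n=0}^Lb_n\le L+2S$. Cauchy–Schwarz with weights $b_n$ gives

$$\sum_j\mathcal B_j(F)\le B\sum_k\int G_k^2\,\sum_{n=0}^L\frac{R_{k-n,n}}{b_n}\,d\pi_N .\tag{13}$$

*The telescoping sum.* Fix $k$, put $j=k-n$, and write $q_i=q(z_i,z_{i+1})$. For $1\le n<N$, integrating out the overwritten sites of $X$ produces $Q^{n+1}(z_j,z_{k+1})$. Equations (12) and (7) then give

$$R_{j,n}(z)\le\frac{2\,Q^{n+1}(z_j,z_{k+1})}{Q(z_j,z_{j+1})\,Q(z_k,z_{k+1})}\prod_{i=j+1}^{k-1}(1-q_i)\le\frac{2b_n}{\theta g^2}\;q_j\prod_{i=j+1}^{k-1}(1-q_i).\tag{14}$$

The last step uses $u(z_j)/Q(z_j,z_{j+1})=q_j/(\theta g)$ and $u(z_{k+1})/Q(z_k,z_{k+1})\le1/g$.

If $n=N$, the whole ring has been replaced, and

$$R_{j,N}(z)\le\frac{2Z}{Q(z_j,z_{j+1})}\prod_{i=j+1}^{k-1}(1-q_i).$$

Here $Z=\int Q^N(x,x)\,d\mu\le b_N/g$ by Eqs. (7) and (9). The final bound in Eq. (14) therefore holds in this case too.

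For any numbers $q_i\in[0,1]$,

$$\sum_{j=k-L}^{k-1}q_j\prod_{i=j+1}^{k-1}(1-q_i)=1-\prod_{i=k-L}^{k-1}(1-q_i)\le1 .$$

Since $R_{k,0}=1$, the inner sum in Eq. (13) is at most $3/(\theta g^2)$ for every configuration. Also $\sum_k\|G_k\|^2\le4\sum_k\|D_kF\|^2$. By Eq. (11), the variance inequality holds with constant

$$\frac{24B}{L\theta g^2}\le\frac{24}{g^2}\,(1+2LgU)\Big(1+\frac{2S}L\Big).$$

Finally, $\min\{N,1/(gU)\}\le L\le8\xi+1$ and $n_0\le S$. Inserting Eq. (10) proves the Proposition. ∎

### C. Restoring the intermediate beads

Let $f$ be a function of the whole path, and let $F$ be its conditional average given the skeleton.

Given the skeleton, the $N$ bridges between its beads are independent. The bridge from $y_k$ to $y_{k+1}$ lies in window $km$. By tensorization of the variance, the mean conditional variance of $f$ is at most $\sum_k\mathcal V_{km}(f)$.

Next, average $f$ first over window $km$, and then conditionally on the skeleton. The result does not depend on $y_k$. By Jensen's inequality, its squared distance from $F$ is at most $\mathcal V_{km}(f)$. Hence $\|D_kF\|^2\le\mathcal V_{km}(f)$, and

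$$\operatorname{Var}_\pi f\le(1+t_{\rm ring})\sum_k\mathcal V_{km}(f).$$

We average this inequality over the $m$ translates of the skeleton and use Eqs. (1) and (2). This gives $t_{\rm rel}\le e^2(1+t_{\rm ring})$. The Proposition and Eq. (8) complete the proof of Theorem 1. ∎

## IV. Double-wells and annealing

From now on $w=1$, so that $N=\beta$. Constants may depend on the fixed data of the potential, but not on $\Gamma$ or $\beta$. They are also independent of $m$, except in Sec. IV C.

### A. The inverse-square law

Fix two distinct points $\pm x_*$, and let $D(x)$ be the distance to the nearer one. We consider two families of even potentials.

**(a) Smooth wells.** The potential is fixed, with $V\asymp D^2$, and $E$ is given by Eq. (5). We assume $d(2-\alpha)\le\alpha(\alpha+2)$, which for $\alpha=1$ means $d\le3$.

**(b) Narrow wells.** Here $V=\min\{1,D/(\kappa'\Gamma^{1/\alpha})\}$ and $E=1/4$, for any $d$ and $\alpha<2$. A trial function of width $\kappa'^{1/(\alpha+1)}\Gamma^{1/\alpha}$ shows that $E_0\le1/4$ if the constant $\kappa'$ is large enough.

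**Theorem 2.** *In both families, for small $\Gamma$, all $m$, and all $\beta\ge C/\Delta_*$,*

$$\Delta\asymp\Delta_*,\qquad t_{\rm rel}\asymp\Delta^{-2}.$$

*Thus $t_{\rm rel}\asymp\Gamma^{-2-2d/(\alpha+2)}$ in (a), and $t_{\rm rel}\asymp\Gamma^{-2-2d/\alpha}$ in (b). The upper bounds on $t_{\rm rel}$ hold already for $\beta\ge S$.*

Family (b) shows that the exponent in Eq. (4) cannot be improved. Family (a) with $d=\alpha=1$ gives $\Delta\asymp\Gamma^{4/3}$ and $t_{\rm rel}\asymp\Gamma^{-8/3}$.

*Proof.* In both families $W$ is bounded. So is $S\Delta_*$. In (b) this is immediate. In (a), $S\le CE^{-1}\ln(2/E)$ for $d\le\alpha$, which suffices. For $d>\alpha$ we have $S\asymp E^{-d/\alpha}$, and boundedness of $S\Delta_*$ is exactly the assumed restriction on $d$. Equation (3) now gives the upper bounds.

Appendix B shows that $\Delta_\delta\le C\Delta_*$ uniformly in $m$. Together with Sec. III A, this gives $\Delta_\delta\asymp\Delta\asymp\Delta_*$.

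The lower bound on $t_{\rm rel}$ is a variational estimate of the type used by Halperin [18]. Let $\varphi$ be a normalized eigenfunction of $Q$ with eigenvalue $\rho=e^{-\Delta_\delta}$. For small $\Gamma$, $\rho\ge1/2$. Take

$$f=\sum_{k=1}^n\varphi(y_k),\qquad n=\lceil1/(1-\rho)\rceil .$$

In the stationary $Q$-chain, $\langle\varphi(y_k)\varphi(y_{k'})\rangle=\rho^{|k-k'|}$. There the variance of $f$ is at least $n^2\rho^{n-1}\ge n^2/4$.

On the ring, the law of $y_{-1},\dots,y_n$ has density $Q^{N-n-1}(y_n,y_{-1})/Z$ relative to the stationary chain. By Eq. (10), this lies between $23/25$ and $25/23$ once $N\ge n+1+\xi$. That condition holds for $\beta\ge C/\Delta_*$.

At most $(n+1)m$ windows affect $f$, and each contains at most two skeleton beads. Replace these, in $f$, by the last skeleton bead preceding the window. The resulting function is independent of the window, so

$$\mathcal V_i(f)\le\tfrac{25}{23}\cdot2\,[\,2(1-\rho)+2(1-\rho^2)\,]\le C(1-\rho).$$

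Equations (1) and (2) yield $t_{\rm rel}\ge c(1-\rho)^{-2}\ge c\Delta_\delta^{-2}$. ∎

### B. Comparison with the standard kinetic energy

The next statement is a rigorous form of the usual instanton estimate.

**Theorem 3.** *Let $\alpha=2$, and let $V$ be a fixed even potential with $V\asymp D^2$, in any dimension. For small $\Gamma$ and all $\beta$ and $m$,*

$$t_{\rm rel}\ge c\,\Gamma^{d/2}\exp\!\big(c\min\{\beta,\Gamma^{-1/2}\}\big).$$

*Proof.* Some coordinate of $x_*$, say the first, differs from $0$ and $1/2$. Choose $a,v>0$ such that $V\ge v$ whenever the first coordinate is within $2a$ of $\{0,1/2\}$. Let $\sigma$ be the sign of that coordinate, taken in $(-1/2,1/2)$.

The function $f=\sigma(x_0)$ has variance 1. The $2m-1$ windows containing $x_0$ all exclude $x_{2m}$. Equations (1) and (2) thus give $t_{\rm rel}\ge1/(16p_s)$, where $p_s$ is the probability that $\sigma(x_0)\ne\sigma(x_{2m})$.

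On this event, consider the beads $x_0,\dots,x_{nm}$, with $2\le n<N$. There are two possibilities:

- The first coordinate moves by more than $a$. The free Brownian probability of this is at most $2e^{-a^2/(4\Gamma n)}$.
- All these beads lie where $V\ge v$. Their potential weight is then at most $e^{-vn}$.

The rest of the ring contributes at most $\lambda^{N-n-1}K_1(0)$, while the partition function is at least $\lambda^N$. For small $\Gamma$ we have $\lambda\ge e^{-v/2}$ and $K_1(0)\le C\Gamma^{-d/2}$. Therefore

$$p_s\le C\Gamma^{-d/2}e^{vn/2}\big[e^{-vn}+2e^{-a^2/(4\Gamma n)}\big].$$

The choice $n=\min\{N-1,\lfloor a/(2\sqrt{v\Gamma})\rfloor\}$ proves the claim. ∎

The two algorithms are best compared at the same zero-point energy scale $E$, with $\beta\ge CE^{-1}\ln(1/E)$. In one dimension the standard algorithm has $\Gamma\asymp E^2$ and $t_{\rm rel}\ge e^{c/E}$. The relativistic one has $\Gamma\asymp E^{3/2}$ and $t_{\rm rel}\le CE^{-4}$.

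### C. Residual energy after annealing

Let $\alpha=1$ and fix $m$. Start from independent uniform beads, and lower $\Gamma$ geometrically from 1 to $\Gamma_f$ in $\tau$ moves, at fixed $\beta$. The residual energy $\epsilon_{\rm res}$ is the final expectation of $\bar V=P^{-1}\sum_iV(x_i)$.

**Theorem 4.** *For large $\tau$ there are $\Gamma_f$ and $\beta$, depending only on $\tau,d,m,\kappa$, such that every potential which is smooth with constant $\kappa$ satisfies*

$$\epsilon_{\rm res}\le C\left(\frac{\ln^4\tau}{\tau}\right)^{1/(2d+4)} .$$

*Proof.* Put $\epsilon=C_\kappa\Gamma_f^{2/3}$, $\Lambda=\ln(2/\Gamma_f)$ and $\beta=\lceil\Lambda/\epsilon\rceil$. Along the schedule, Eq. (5) gives

$$E\ge\epsilon,\qquad\Delta_*\ge c\,\epsilon^{(d+3)/2},\qquad S\le C\Lambda E^{-d},\qquad\Delta_*\sqrt W\le\Gamma\le E .$$

By Eq. (3), $t_{\rm rel}\le C\Lambda\epsilon^{-2d-2}$. Every move therefore has gap at least $\gamma_0=c\,\epsilon^{2d+3}/\Lambda^2$. The heat-bath component found in Sec. II A keeps the spectrum above $-1+e^{-2}$. Taking $\gamma_0\le e^{-2}$, each move contracts mean-zero functions in $L^2(\pi)$ by a factor $1-\gamma_0$.

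The free kernel is a periodic sum of terms proportional to $s(s^2+|x|^2)^{-(d+1)/2}$, with $s=\Gamma\delta$. Lowering $\Gamma$ to $\Gamma'$ multiplies it by a factor between $\Gamma'/\Gamma$ and $(\Gamma/\Gamma')^d$. Hence $\pi_\Gamma/\pi_{\Gamma'}\le(\Gamma/\Gamma')^{(d+1)P}$.

This ratio is at most $e^{\gamma_0/2}$ per step if

$$\tau=C\Lambda^4\epsilon^{-2d-4}\ge2(d+1)P\Lambda/\gamma_0 .$$

We use this relation to fix $\Gamma_f$.

Let $\nu_t$ be the density of the path after $t$ moves, $\pi_t$ the current equilibrium density, and $\chi_t=\int\nu_t^2/\pi_t$. Then

$$\chi_{t+1}\le1+(1-\gamma_0)(e^{\gamma_0/2}\chi_t-1)\le e^{-\gamma_0/2}\chi_t+\gamma_0 .$$

Initially $\chi_0\le C^P$, by Eq. (6). Since $\gamma_0\tau/2\ge(d+1)P\Lambda$, we obtain $\chi_\tau\le4$ for large $\tau$.

In the final equilibrium state,

$$\langle e^{\beta\bar V}\rangle=\frac{K_\beta(0)}{\operatorname{Tr}M^N}\le C\Gamma_f^{-d}e^{\beta\epsilon}.$$

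By the Jensen and Cauchy–Schwarz inequalities, $e^{\beta\epsilon_{\rm res}}\le\chi_\tau\langle e^{\beta\bar V}\rangle$. Thus $\epsilon_{\rm res}\le\epsilon+C\Lambda/\beta\le C\epsilon$, which is the claim. ∎

For a linear schedule ending at $\Gamma_f$, each step changes $\ln\Gamma$ by at most $1/(\tau\Gamma_f)$. The same proof then gives the exponent $2/(4d+11)$, up to logarithms.

## V. Summary and discussion

**1. *Role of the kinetic energy.*** The advantage observed in Ref. [3] is not peculiar to one potential or to one dimension. For any $\alpha<2$, bisection moves relax in polynomial time on every continuous landscape in the box. No instanton move, and no knowledge of the minima, is needed.

**2. *Cost of tunneling.*** The relaxation time is controlled by the inverse square of the jump amplitude $\Delta_*$, one power for each kink. On the double-wells of Theorem 2 this proves, for long-jump kinetic energies and within constant factors, the $\Delta^{-2}$ law proposed in Ref. [8].

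**3. *Other moves.*** Mixing in other reversible moves at a fixed frequency changes the upper bound (3) only by a constant. Our lower bounds concern window moves alone.

**4. *Limitations.*** The box is periodic and the potential bounded. The exponents grow with $d$, so no efficient algorithm for high-dimensional optimization follows. The matching lower bound in Theorem 2 is proved only for $\beta\ge C/\Delta_*$. For smooth wells with $\alpha=1$ and $d>3$, we obtain a polynomial bound but not the exact exponent. The annealing exponent of Theorem 4 is a worst-case guarantee, which we do not claim to be optimal or to improve on classical annealing with Lorentzian moves.

## Appendix A: Decorrelation along the ring

**Proof of Eq. (10).** We use a regeneration splitting [19]. The kernel $Q_0(x,y)=Q(x,y)-g\,u(x)$ is nonnegative, and $Q_01=1-gu$. By induction on $t$,

$$Q^th=Q_0^th+(1-Q_0^t1)\int h\,d\mu .\tag{A1}$$

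Let $r=\lceil1/(gU)\rceil$. Since $\sum_{t<r}Q_0^t(gu)=1-Q_0^r1\le1$, each point $x$ has a time $t(x)<r$ with $Q_0^{t(x)}u(x)\le1/(gr)\le U$.

Fix $x$ and $y$, and put $n=2r+n_0$, $t=t(x)$ and $t'=t(y)$. For any $x'$, apply Eq. (A1) at the point $y$ to $h=Q^{n-t-t'}(\cdot,x')$. This function has mean 1 and is bounded by $u(\cdot)u(x')$. Using symmetry, we find

$$Q^{n-t}(x',y)\le1+Uu(x').$$

A second application, at the point $x$, gives $Q^n(x,y)\le2+U^2$.

Because $Q(x,y)\ge g\,u(y)$, each further application of $Q$ reduces the oscillation of a function by a factor $1-gU$. The function $Q^n(\cdot,y)$ has mean 1. Equation (10) therefore holds with

$$\xi=n_0+r\,\big(2+\lceil\ln[24(2+U^2)]\rceil\big).$$

**Proof of Eq. (11).** For $L=N$ the inequality is trivial. Otherwise we use path coupling [20] for the chain which resamples a random block of $L=8\xi$ sites from its conditional law.

Take two rings differing at one site. The $L$ blocks containing that site remove the disagreement. Only the two blocks adjacent to it can create new ones.

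In either of those two blocks, let $x$ be the value at the disagreeing site and $y$ the value at the opposite boundary. The site at distance $\xi$ from the disagreement has density

$$\frac{Q^\xi(x,\cdot)\,Q^{L+1-\xi}(\cdot,y)}{Q^{L+1}(x,y)}\ge\frac{(23/24)^2}{25/24}>\frac78$$

with respect to $\mu$. The two copies can thus be made to agree there with probability $7/8$. By the Markov property they can then agree in the rest of the block. The expected number of new disagreements is at most $\xi+L/8=L/4$.

One update therefore contracts Lipschitz constants, in the Hamming metric, by a factor $1-L/(2N)$. Bounded functions are Lipschitz and dense in $L^2(\pi_N)$, and the update is self-adjoint. Its spectral gap is consequently at least $L/(2N)$, which is Eq. (11).

## Appendix B: The tunneling gap of the double-wells

Let $I(r)=\int_{D\ge r}\psi^2$ and $\lambda_\delta=\lambda^{1/m}$. In both families of Sec. IV A, Eq. (8) gives $(\int\psi)^2\le C\ell^d$. Moreover, for each fixed small $r$ there is a $v>0$ such that $V\ge v\ge2E$ on $\{D\ge r\}$ for all small $\Gamma$.

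Let $\eta$ be a fixed Lipschitz function with $|\eta|\le1$, constant on each of the two balls forming $\{D<r\}$. The eigenvalue equation gives

$$J(\eta)\equiv\lambda_\delta\|\eta\psi\|^2-\langle\eta\psi,T_\delta\eta\psi\rangle=\frac12\iint[\eta(x)-\eta(y)]^2\,\psi(x)T_\delta(x,y)\psi(y)\,dx\,dy .$$

By Eq. (6), $T_\delta(x,y)\le C\Gamma\delta|x-y|^{-d-\alpha}$. If one of the two points has $D<r/2$, the integrand vanishes unless $|x-y|\ge r/2$. If neither does, we use $2\psi(x)\psi(y)\le\psi(x)^2+\psi(y)^2$ and the integrability of $|x-y|^{2-d-\alpha}$. The two contributions give

$$J(\eta)\le C\Gamma\delta\,[\ell^d+I(r/2)].\tag{B1}$$

First choose $\eta=0$ for $D\le r$ and $\eta=1$ for $D\ge2r$. Then $\eta\psi$ is supported where $V\ge v$, so

$$J(\eta)\ge(e^{-\delta v/2}-e^{-\delta v})\|\eta\psi\|^2\ge c\,\delta\,I(2r).$$

Hence $I(2r)\le C\Gamma[\ell^d+I(r/2)]$. We iterate this $\lceil d/\alpha\rceil$ times, and use $I\le1$ and $\Gamma^{d/\alpha}\le\ell^d$. The result is $I(r)\le C\ell^d$ for each fixed small $r$.

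Next choose $\eta$ odd, and equal to $\pm1$ on the balls around $\pm x_*$. Since $\psi$ is even, $\eta\psi$ is orthogonal to $\psi$. Also $\|\eta\psi\|^2\ge1-I(r)\ge1/2$ for small $\Gamma$. The variational principle and Eq. (B1) give

$$\lambda_\delta\,(1-e^{-\delta\Delta_\delta})\le2J(\eta)\le C\delta\,\Gamma\ell^d .$$

As $\lambda_\delta\ge e^{-1}$, we conclude that $\Delta_\delta\le C\Delta_*$ for small $\Gamma$, uniformly in $m$.
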